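# Equilibrium energy fluctuations separate heating from cooling in anharmonic wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a harmonic well, heating is faster than cooling after thermodynamically equidistant temperature quenches. We prove a stronger statement for a class of anharmonic wells in any dimension, at all times and for quenches of any size. The fraction of the excess free energy left at time $t$ lies below the equilibrium energy autocorrelation $C(2t)$ for every heating quench, and above it for every cooling quench. The class contains all positive combinations of the potentials $|\mathbf x|^\alpha$ with $1\le\alpha\le2$, and the bound fails for every $\alpha>2$. We also settle the conjecture of Lapolla and Godec on the tilted single file. It is true for the complete file and false for a tagged particle.

---

Two copies of a system, one colder and one hotter than a bath, can start with the same excess free energy and lose it at different rates. Lapolla and Godec [1] proved that the colder copy always leads if the dynamics is a reversible Ornstein–Uhlenbeck process. The effect has since been measured [2] and proved for driven [3] and underdamped [4] linear dynamics. It has also been derived from a geometric criterion for gradient flows [5]. These proofs all use that the distribution stays Gaussian.

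Less is known for nonlinear forces. Reference [1] conjectured the asymmetry for single wells in general, and in particular for a tilted single file and its tagged particles. Meibohm *et al.* [6] refuted the general conjecture. For $U=|x|^\alpha$ in one dimension they showed that cooling can be faster initially if $\alpha>3$, and they treated later times numerically. For two-state jump processes Van Vu and Hasegawa [7] proved faster heating at late times, while with more states either order occurs [7,8]. To our knowledge, faster heating at all times and for all equidistant quenches has not been proved for any anharmonic well.

Here we prove it for a class of softening wells and for the tilted single file. Let $\mathcal D_T(t)$ be the excess free energy after a quench from temperature $T$, measured in units of the bath temperature. We show that for all $T^-<1<T^+$ and all $t>0$

$$\frac{\mathcal D_{T^-}(t)}{\mathcal D_{T^-}(0)}\;<\;C(2t)\;<\;\frac{\mathcal D_{T^+}(t)}{\mathcal D_{T^+}(0)} .\tag{1}$$

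For an equidistant pair the denominators coincide, so Eq. (1) gives $\mathcal D_{T^-}(t)<\mathcal D_{T^+}(t)$. Equation (1) itself does not require equidistance.

*Theory.—* We set the thermal energy of the bath and the diffusion constant to one, so that $d\mathbf X_t=-\nabla U\,dt+\sqrt2\,d\mathbf W_t$, with reflection at any walls. The backward generator is $L=\Delta-\nabla U\cdot\nabla$, and $P_t=e^{tL}$. We put $\theta=1-1/T<1$, which is negative for heating and positive for cooling. Averages over the Gibbs density $p_\theta\propto e^{-(1-\theta)U}$ carry the index $\theta$.

By detailed balance, the density at time $t$ is $f_\theta p_0$ with $f_\theta=P_te^{\theta U}/\langle e^{\theta U}\rangle_0$. The quantities in Eq. (1) are

$$\mathcal D_T(t)=\langle f_\theta\ln f_\theta\rangle_0,\qquad C(t)=\frac{\mathrm{Cov}_0(U,P_tU)}{\mathrm{Var}_0(U)} .$$

We also define

$$J=\ln P_te^{\theta U}-\theta P_tU,\qquad \chi(\theta)=\frac{\mathrm{Cov}_\theta(U,P_{2t}U)}{\mathrm{Var}_\theta(U)} .$$

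The function $J(\mathbf x)\ge0$ measures the spread in energy of trajectories started at $\mathbf x$. The number $\chi(\theta)$ is the derivative of the mean energy at time $2t$ with respect to the initial mean energy. Note that $\chi(0)=C(2t)$.

**Lemma 1.** *If $U$ is bounded below and $p_\theta$ is normalizable for all $\theta<1$, then*

$$\partial_\theta\big[\mathcal D_T(t)-C(2t)\mathcal D_T(0)\big]=\mathrm{Cov}_\theta(U,P_tJ)+\theta\,\mathrm{Var}_\theta(U)\,[\chi(\theta)-\chi(0)].\tag{2}$$

*Proof.* Let $w=\ln P_te^{\theta U}$. Since $w\ge\theta P_tU$ and $e^w$ is integrable, $w$ has all moments under $p_0$. For a nearby value $\theta'$,

$$\mathcal D_{T'}(t)-\mathcal D_T(t)=\langle P_tw\rangle_{\theta'}-\langle P_tw\rangle_\theta+\langle f_{\theta'}\ln(f_{\theta'}/f_\theta)\rangle_0 .$$

The last term is a relative entropy. It lies between zero and its value at $t=0$, which is $O((\theta'-\theta)^2)$. Hence $\partial_\theta\mathcal D_T(t)=\mathrm{Cov}_\theta(U,P_tw)$, and at $t=0$ this equals $\theta\,\mathrm{Var}_\theta(U)$. Inserting $w=J+\theta P_tU$ gives Eq. (2). ∎

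The bracket on the left of Eq. (2) vanishes at $\theta=0$. Equation (1) therefore follows from two properties:

- **(A)** $\mathrm{Cov}_\theta(U,P_tJ)\ge0$ for all $\theta\neq0$;
- **(B)** $\chi$ is nondecreasing;

provided that one of them holds strictly. Property (A) says that trajectories starting higher spread more in energy. Property (B) says that hotter ensembles remember their initial energy better. Both can be checked without solving the Fokker–Planck equation.

*Softening Wells.—* Let $U$ depend only on $r=|\mathbf x|$, with $\mathbf x\in\mathbb R^d$ and $d\ge1$. Assume that it is continuous at $r=0$ and $C^3$ for $r>0$. We call $U$ *softening* if, for $r>0$,

1. $U'>0$, $U''\ge0$ and $U'''\le0$;
2. $LU=\Delta U-|\nabla U|^2$ is a convex function of $U$.

Since $d|\nabla U|^2/dU=2U''$, condition 1 makes $|\nabla U|^2$ concave in $U$. Condition 2 then holds whenever $\Delta U$ is convex in $U$. This gives the examples

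$$U=\sum_jc_j\,r^{\alpha_j},\qquad U=c\,(\ell^2+r^2)^{\alpha/2},\tag{3}$$

with positive coefficients and exponents in $[1,2]$. For the first family, $\Delta U$ is convex and nonincreasing in $r$, and $r$ is concave in $U$. For the second, scale to $c=\ell=1$. Then

$$U''=\alpha(\alpha-1)U^{1-2/\alpha}+\alpha(2-\alpha)U^{1-4/\alpha},\qquad U'/r=\alpha U^{1-2/\alpha},$$

and both are nonnegative, nonincreasing and convex in $U$.

**Theorem 1.** *Equation (1) holds for every softening well.*

The radius obeys $dR=b(R)\,dt+\sqrt2\,dW$, with reflection at zero if $d=1$. The drift $b=(d-1)/r-U'$ is nonincreasing and convex. Let $R_t(r)$ be the solution started at $r$, driven by the same noise for all $r$. It is nondecreasing in $r$.

A random vector is *associated* if any two bounded, coordinatewise nondecreasing functions of it have nonnegative covariance. The next lemma is proved in the Supplementary Material (SM).

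**Lemma 2.** *In a softening well:*

*(a) For $0<r<r'$, the pair $Y=U(R_t(r))$, $Z=U(R_t(r'))-Y$ is associated.*

*(b) $P_tU$ is a convex function of $U$.*

*Proof of Theorem 1.* Take $U(0)=0$ and $\theta\ne0$. The function $P_te^{\theta U}$ is monotone in $r$ and integrable, hence finite. The variables $e^{\theta Y}$ and $e^{\theta Z}$ are monotone in $(Y,Z)$ in the same direction. Lemma 2(a), with truncation if $\theta>0$, gives $\mathbb Ee^{\theta(Y+Z)}\ge\mathbb Ee^{\theta Y}\,\mathbb Ee^{\theta Z}$. With Jensen's inequality,

$$J(r')-J(r)\ \ge\ \ln\mathbb Ee^{\theta Z}-\theta\,\mathbb EZ\ \ge\ 0 .\tag{4}$$

The last inequality is strict unless $Z$ is almost surely constant. That constant would be zero, because $0\le Z\le U(R_t(r'))$ and the upper bound is arbitrarily small with positive probability. A constant $J$ would thus force a constant $P_tU$, which is impossible because $P_t$ is injective on $L^2(p_0)$.

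So $J$ is nondecreasing and not constant. The same holds for $P_tJ$, by monotonicity of the flow and injectivity. Since $U$ is strictly increasing, Chebyshev's covariance inequality gives (A) strictly.

For (B) we use a classical sign-change argument [9]. Let $m=\langle U\rangle_\theta$ and

$$H=P_{2t}U-\langle P_{2t}U\rangle_\theta-\chi(\theta)(U-m).$$

Differentiation gives $\mathrm{Var}_\theta(U)\,\chi'(\theta)=\langle H(U-m)^2\rangle_\theta$. The function $H$ is orthogonal to $1$ and $U$, so it either vanishes or changes sign at least twice. It is convex in $U$ by Lemma 2(b). In the second case its signs are therefore $+,-,+$, with changes at some $u_1<u_2$. By orthogonality,

$$\langle H(U-m)^2\rangle_\theta=\langle H(U-u_1)(U-u_2)\rangle_\theta\ge0 .\qquad∎$$

The theorem extends to $U=\sum_ic_i|\mathbf x_i|^{\alpha_i}$ with $\mathbf x_i\in\mathbb R^{d_i}$ and $1\le\alpha_i\le2$. The blocks are independent. Block $i$ has energy variance $d_i/\alpha_i$ and initial excess free energy $(d_i/\alpha_i)(T-1-\ln T)$. All three members of Eq. (1) are therefore averages over the blocks with the same weights. In normal modes, the case $\alpha_i=2$ contains the Markovian result of Ref. [1] for reversible Ornstein–Uhlenbeck processes.

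*Tilted Single File.—* Now let $N$ hard-core point particles diffuse in a reflecting unit box with $U=g\sum_ix_i$ and $g>0$.

**Theorem 2.** *Equation (1) holds for the complete tilted single file, for every $N$ and $g$.*

The file has the law of $N$ independent particles listed in order [10]. Thus $\mathcal D_T$ is $N$ times its one-particle value and $C$ does not depend on $N$. After rescaling length and time, it suffices to treat one particle on $[0,g]$ with $U=x$ and $L=\partial_x^2-\partial_x$.

Because of the upper wall, $J$ need not be monotone and $P_tU$ need not be convex. We replace monotone functions by the larger cone

$$\mathcal K=\{F\in C[0,g]:\ F(x)\le F(y)\ \text{ whenever }x\le y\text{ and }x+y\le g\}.$$

**Lemma 3** (proved in the SM).

*(a) Let $x$ have a density proportional to $\omega(x)e^{-\beta x}$, with $\beta>0$ and $\omega(x)=\omega(g-x)>0$ on $(0,g)$. Then $\mathrm{Cov}(x,F)>0$ for every nonconstant $F\in\mathcal K$.*

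*(b) For $t>0$, the function $\rho_0(\cdot,t)=\partial_xP_tU$ is a nonconstant element of $\mathcal K$.*

*(c) $P_tJ\in\mathcal K$ for every $\theta<1$.*

*Proof of Theorem 2.* Parts (a) and (c) give (A).

For (B), put $\beta=1-\theta$. Integration by parts gives $\mathrm{Cov}_\theta(x,F)=\int_0^g F'\kappa\,dx$, where $\kappa(x)=\int_x^g(z-\langle x\rangle_\theta)p_\theta(z)\,dz$. The kernel $\kappa$ vanishes at both walls, and $e^{\beta x}\kappa'$ is affine. These facts fix it up to a factor:

$$\kappa(x)\ \propto\ xe^{\beta(g-x)}+(g-x)e^{-\beta x}-g\ =\ x(g-x)\int_0^\beta(e^{sg}-1)\,e^{-sx}\,ds .\tag{5}$$

Let $M(s)$ be the mean of $\rho_0(\cdot,2t)$ under the density proportional to $x(g-x)e^{-sx}$. Parts (a) and (b) give $M'(s)=-\mathrm{Cov}(x,\rho_0)<0$. By Eq. (5), $\chi=\int\rho_0\kappa/\int\kappa$ is an average of $M(s)$ over $0<s<\beta$, with a positive unnormalized weight that does not depend on $\beta$. Hence $\chi$ decreases strictly in $\beta$, and so increases strictly in $\theta$. ∎

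*Where does the asymmetry end?—* The following counterexamples are proved in the SM.

**Theorem 3.**

*(a) For $U=r^\alpha$ with $\alpha>2$, in any dimension, the right inequality in Eq. (1) fails for large $T^+$ and sufficiently small $t$.*

*(b) For $U=r^3$, in any dimension, there is a time at which both inequalities in Eq. (1) are reversed for all sufficiently weak quenches.*

*(c) Let $\mathcal D^{\rm tag}_T$ be the relative entropy of the lowest particle of a tilted file with $N\ge2$. If $g$ is small enough, every $T^+>1$ has a partner $T^-<1$ such that $\mathcal D^{\rm tag}_{T^+}(0)=\mathcal D^{\rm tag}_{T^-}(0)$ and $\mathcal D^{\rm tag}_{T^+}(t)<\mathcal D^{\rm tag}_{T^-}(t)$ for all large $t$.*

By (a), the harmonic well is the stiffest power law obeying Eq. (1). Part (b) shows that cooling can lead at intermediate times at an exponent where the short- and long-time results of Ref. [6] both favor heating. Part (c) disproves the tagged-particle half of the single-file conjecture.

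*Conclusion.—* Faster heating does not require Gaussian statistics. In softening wells and in the tilted single file, one equilibrium correlation function separates all normalized heating curves from all normalized cooling curves. This can be tested without tuning a pair of equidistant temperatures. Our conditions are sufficient, and we do not claim that they are necessary. It remains open whether equidistant heating is always faster for some exponents $2<\alpha<3$, and whether the result extends to nonlinear dynamics with driving or inertia.

---

## Supplementary Material

This supplement proves Lemmas 2 and 3 and Theorem 3.

### I. Softening wells

**Regularization.** Let $R^\varepsilon$ solve the radial equation with the same noise and starting point, but with a reflecting wall at $\varepsilon\in(0,r)$. Because $b$ is nonincreasing, the drift cannot increase $|R^\varepsilon-R|$. The added wall acts only when $R^\varepsilon=\varepsilon$. Hence $0\le R^\varepsilon-R\le\varepsilon$.

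Association is preserved under convergence in law [12], and convexity is preserved under pointwise limits. Since $U$ grows at most quadratically, it suffices to prove Lemma 2 for $R^\varepsilon$. We drop the superscript. On $[\varepsilon,\infty)$, both $b'$ and $U''/U'$ are bounded.

**Proof of Lemma 2(a).** Consider the projected Euler scheme

$$R_{n+1}=\max\{\varepsilon,\ R_n+\delta\,b(R_n)+\xi_n\},$$

with independent centered Gaussians $\xi_n$ of variance $2\delta$. It converges in probability as $\delta\to0$ [13]. For $\delta\sup|b'|\le1$, the maps $x+\delta b(x)$, $\max\{\varepsilon,x\}$ and $U(x)$ are all convex and nondecreasing. For any such map $\varphi$, both components of

$$(x,z)\mapsto\big(\varphi(x),\ \varphi(x+z)-\varphi(x)\big),\qquad z\ge0,$$

are nondecreasing in $x$ and $z$. Adding the common noise $\xi_n$ shifts $x$ and leaves $z$ unchanged.

By induction, $R_n(r)$ and $R_n(r')-R_n(r)$ are nondecreasing functions of the noise variables. Taking $\varphi=U$ shows the same for the discretized $Y$ and $Z$. Nondecreasing functions of independent variables are associated, by Harris's inequality [11,12]. Letting $\delta\to0$ proves the claim. ∎

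**Proof of Lemma 2(b).** We use a weighted derivative formula of the kind developed in Ref. [14]. Let $\tau$ be the first hitting time of the wall. The flow is 1-Lipschitz in $r$. Before $\tau$ it can be differentiated as an ordinary differential equation. If $\tau<t$, sufficiently close paths have almost surely merged by time $t$. Therefore

$$\partial_rP_tU(r)=\mathbb E\Big[\mathbf 1_{\{\tau>t\}}\,U'(R_t)\,e^{\int_0^tb'(R_s)ds}\Big].$$

Let $G_s=U'(R_s)\,e^{\int_0^sb'(R_u)du}$. Before $\tau$, Itô's formula gives

$$\frac{dG}{G}=\gamma(R)\,ds+\sqrt2\,\frac{U''}{U'}(R)\,dW,\qquad \gamma=\frac{(U''+bU')'}{U'}=\frac{d(LU)}{dU}.$$

Since $U''/U'$ is bounded, Girsanov's theorem applies and yields

$$\frac{d(P_tU)}{dU}=\frac{\partial_rP_tU(r)}{U'(r)}=\mathbb E\Big[\mathbf 1_{\{\tilde\tau>t\}}\,e^{\int_0^t\gamma(\tilde R_s)ds}\Big].\tag{S1}$$

Here $\tilde R$ starts at $r$, has the locally Lipschitz drift $b+2U''/U'$, and hits the wall at time $\tilde\tau$. With common noise, $\tilde R_s$ and $\tilde\tau$ are nondecreasing in $r$. Condition 2 says that $\gamma$ is nondecreasing. Hence (S1) is nondecreasing in $r$. ∎

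### II. Tilted single file

**Proof of Lemma 3(a).** Let $y=\min(x,g-x)$ and write $F(x)=F(y)+F_1(x)$. The remainder $F_1$ is nonnegative and vanishes for $x\le g/2$. Since $\langle x\rangle<g/2$, we have $\mathrm{Cov}(x,F_1)\ge0$, strictly unless $F_1=0$.

Next, $F(y)$ is nondecreasing in $y$, and

$$\mathbb E[x\,|\,y]=\tfrac g2-\big(\tfrac g2-y\big)\tanh\!\big[\beta\big(\tfrac g2-y\big)\big]$$

is strictly increasing. So $\mathrm{Cov}(x,F(y))\ge0$, strictly unless $F(y)$ is constant. ∎

**Survival probabilities.** Let $S_\mu(x)$ be the probability that the diffusion with generator $\partial_x^2+\mu\partial_x$, started at $x$, stays in the box up to time $t$. Reflecting the box gives $S_\mu(g-x)=S_{-\mu}(x)$. We claim that

$$S_\mu(y)/S_\mu(x)\ \text{ is nonincreasing in }\mu\quad\text{for }0<x\le y<g.\tag{S2}$$

Monitor the path at $n=2^j$ equally spaced times, and let $z_i$ be its displacements, with $z_0=0$. Up to a factor depending only on $\mu$, $n$ and $t$, the survival probability is

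$$\int e^{\mu z_n/2}\prod_{i=1}^ne^{-n(z_i-z_{i-1})^2/4t}\,\mathbf 1_{\{0\le x+z_i\le g\}}\,dz_1\cdots dz_n .$$

Each factor is log-supermodular in the variables $(\mu,-x,z_1,\dots,z_n)$, meaning that $f(u\vee v)f(u\wedge v)\ge f(u)f(v)$. Products and marginals of nonnegative log-supermodular functions are log-supermodular [15]. The integral is therefore log-supermodular in $(\mu,-x)$. Letting $j\to\infty$ gives (S2).

**Proof of Lemma 3(b).** If $F$ solves $\partial_tF=F''-F'$ with reflecting walls, then $F'$ solves the same equation with absorbing walls. Hence $\rho_0=S_{-1}$, which vanishes at the walls and is positive inside.

The function $S_0$ is symmetric about $g/2$, and it is concave because $S_0''=\partial_tS_0\le0$. For $0<x\le y$ with $x+y\le g$, (S2) then gives $\rho_0(y)/\rho_0(x)\ge S_0(y)/S_0(x)\ge1$. ∎

**Proof of Lemma 3(c).** Let $\theta\ne0$, $v=P_te^{\theta x}$ and $\rho=v'/(\theta v)$. As above, $v'/\theta$ is the contribution to $v$ from paths that touch no wall. Absorbing the exponential weight into the drift gives

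$$\rho=\frac{e^{\theta x+\theta(\theta-1)t}\,S_{2\theta-1}(x)}{v(x)},\qquad0\le\rho\le1 .$$

For $0<\theta<1$, the bound $\rho\le1$ shows that $e^{\theta x}/v$ is nondecreasing. For $0<x\le g/2$ and $y=g-x$, (S2) and $2\theta-1<1$ then give

$$\frac{\rho(y)}{\rho(x)}\ge\frac{S_{2\theta-1}(y)}{S_{2\theta-1}(x)}\ge\frac{S_1(y)}{S_1(x)}=\frac{\rho_0(x)}{\rho_0(y)} .\tag{S3}$$

For either sign of $\theta$, the function $J$ is continuous for $t\ge0$, smooth for $t>0$, and zero at $t=0$. It satisfies

$$\partial_tJ=J''-J'+\theta^2\rho^2,\qquad J'=\theta(\rho-\rho_0),$$

with $J'=0$ at the walls. We apply a two-point maximum principle, a technique used for example in Ref. [16]. Fix $\epsilon>0$ and $t_0>0$. Suppose that

$$\Phi=J(y,t)-J(x,t)+\epsilon t$$

has a negative minimum on the set $0\le x\le y$, $x+y\le g$, $0\le t\le t_0$. At the minimum, $t>0$, $x<y$ and $\partial_t\Phi\le0$. Put $\eta=J'(x)$. There are three cases.

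- If $x+y<g$, then $J'(x)=J'(y)=0$ and $J''(x)\le0\le J''(y)$. At $x=0$ this uses the wall condition and a one-sided variation.
- If $(x,y)=(0,g)$, both first derivatives vanish. A one-sided variation along $x+y=g$ gives $J''(y)\ge J''(x)$.
- If $x+y=g$ and $x>0$, varying along this line gives $J'(y)=-\eta$ and $J''(y)\ge J''(x)$. Decreasing $x$ alone gives $\eta\ge0$.

In every case $J'(y)=-\eta\le0$ and $J''(y)\ge J''(x)$. Consequently

$$\Sigma:=\rho(x)+\rho(y)=\rho_0(x)+\rho_0(y)\in[0,2].$$

Let $A=\rho_0(y)-\rho_0(x)$, which is nonnegative by part (b). Since $\theta[\rho(y)-\rho(x)]=\theta A-2\eta$,

$$\partial_t\Phi-\epsilon\ \ge\ 2\eta+\theta^2[\rho(y)^2-\rho(x)^2]\ =\ 2\eta(1-\theta\Sigma)+\theta^2\Sigma A .\tag{S4}$$

The right side is nonnegative if $\eta=0$ or $\theta\Sigma\le1$. Otherwise $\theta>0$ and we are in the third case, so (S3) applies. Adding one to both ends of (S3) gives $\Sigma/\rho(x)\ge\Sigma/\rho_0(y)$. Thus $\rho(x)\le\rho_0(y)$, which means $\eta\le\theta A$. The right side of (S4) is then at least $\theta A(2-\theta\Sigma)\ge0$.

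So $\partial_t\Phi\ge\epsilon$ in all cases, a contradiction. Letting $\epsilon\to0$ gives $J\in\mathcal K$. The same argument without the source term shows that $P_t$ preserves $\mathcal K$, because the right side of (S4) is then just $2\eta$. Hence $P_tJ\in\mathcal K$. ∎

### III. Counterexamples

For $U=r^\alpha$, the ratio $U/T$ is Gamma distributed with shape $k=d/\alpha$. Hence $\mathcal D_T(0)=k(T-1-\ln T)$.

**Proof of Theorem 3(a).** Let $I_0=\langle|\nabla U|^2\rangle_0$. The dissipation rate $-\dot{\mathcal D}_T$ is the relative Fisher information, whose initial value is $\theta^2T^{2-2/\alpha}I_0$ (compare Ref. [6]). By its lower semicontinuity,

$$\frac{\mathcal D_T(t)}{\mathcal D_T(0)}\le1-\frac{\theta^2T^{2-2/\alpha}}{T-1-\ln T}\,\frac{I_0t}{k}+o(t).$$

The function $C$ is a mixture of decaying exponentials, so $C(2t)\ge1-2I_0t/k$. For $\alpha>2$ the coefficient of $I_0t/k$ in the first bound diverges as $T\to\infty$, and so eventually exceeds 2. ∎

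**Proof of Theorem 3(b).** Rescale time by a factor of 9. On functions of $u=r^3$ the generator becomes $L=a\,\partial_u^2+q\,\partial_u$, where

$$a=u^{4/3},\qquad q=u^{1/3}\big(k+\tfrac13-u\big).$$

All averages below are at $\theta=0$. Put $v=u-k$ and $h=P_tv$. For $\alpha>2$ and $t>0$, $P_t$ is bounded from $L^2$ to $L^\infty$ [17]. We may therefore expand $f_\theta$ in $\theta$ in the supremum norm. Using $\mathcal D_T(0)=k\theta^2/2+2k\theta^3/3+O(\theta^4)$ and $C(2t)=\langle h^2\rangle/k$, we find

$$\mathcal D_T(t)-C(2t)\mathcal D_T(0)=\tfrac16\theta^3\,\Psi(t)+O(\theta^4),$$

$$\Psi(t)=3\langle v^2P_{2t}v\rangle-\langle h^3\rangle-4\langle h^2\rangle .$$

It suffices to show that $\Psi(t)<0$ for small $t>0$.

Integration by parts gives $\partial_t^2\langle h^3\rangle=12\langle h(Lh)^2\rangle+6\langle a\,h'^2Lh\rangle$. As $t\to0$, $h\to v$ and $Lh=P_tq\to q$ in every $L^p$ with $p<\infty$. The gradient of $h$ converges in $L^2$. It also converges in every such $L^p$, because $|\nabla h|\le P_t|\nabla v|$ for convex $U$. Hence $\Psi$ is $C^2$ up to $t=0$, and

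$$\Psi(0)=2\langle v^3\rangle-4\langle v^2\rangle=0,\qquad\Psi'(0)=8\langle a\rangle-6\langle va\rangle=0,$$

$$\Psi''(0)=12\langle vq^2\rangle+18\langle aq\rangle-16\langle q^2\rangle .$$

With $n=k+\frac23$ and $B=\langle u^{2/3}\rangle$, the Gamma moments are

$$\langle vq^2\rangle=B\big(\tfrac{10}3n+\tfrac2{27}\big),\qquad\langle aq\rangle=-\tfrac43Bn,\qquad\langle q^2\rangle=B\big(n+\tfrac19\big).$$

The terms in $n$ cancel, leaving $\Psi''(0)=-8B/9<0$. ∎

**Proof of Theorem 3(c).** We return to the unit box and put $\vartheta=g\theta$. The initial one-particle density is proportional to $e^{-(g-\vartheta)x}$. We treat $\vartheta$ and $g$ as independent parameters near zero. If $p$ is the one-particle density, the lowest particle has density $Np(x)\big(\int_x^1p\big)^{N-1}$.

*Late times.* Let $\phi\propto e^{gx/2}(2\pi\cos\pi x-g\sin\pi x)$ be the slowest mode, normalized in $L^2(p_0)$. Its rate is $\lambda=\pi^2+g^2/4$. Let $c(\vartheta,g)$ be its initial mean. Uniformly in $x$, the ratio of the tagged density to its equilibrium value is

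$$1+c\,e^{-\lambda t}\big[\phi(x)+(N-1)\,\mathbb E_0(\phi(X)\,|\,X>x)\big]+o(e^{-\lambda t}).$$

The bracket does not vanish at $x=0$. Hence $\mathcal D^{\rm tag}_T(t)\sim Kc^2e^{-2\lambda t}$ whenever $c\neq0$, with $K>0$ independent of $\vartheta$. At $g=0$, $c$ is odd in $\vartheta$ and has nonzero slope.

*Initial value.* At $g=0$, the logarithm of the initial density ratio is $\vartheta s_1+\vartheta^2s_2+O(\vartheta^3)$, with

$$s_1=\frac{(N+1)x-1}2,\qquad s_2=\frac{(N-1)(x^2-2x)-1}{24}.$$

Averaging over the density $N(1-x)^{N-1}$ gives

$$\langle s_1^2\rangle=\frac N{4(N+2)},\qquad\langle s_1^3\rangle=-6\langle s_1s_2\rangle=\frac{N(N-1)}{4(N+2)(N+3)} .$$

The relative entropy is $\frac12\vartheta^2\langle s_1^2\rangle+\vartheta^3\big(\langle s_1s_2\rangle+\frac13\langle s_1^3\rangle\big)+O(\vartheta^4)$. Therefore

$$\mathcal D^{\rm tag}(0)=\frac{N\vartheta^2}{8(N+2)}\Big[1+\frac{N-1}{3(N+3)}\,\vartheta+O(\vartheta^2)\Big].$$

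*Comparison.* Both $c/\vartheta$ and $\mathcal D^{\rm tag}(0)/\vartheta^2$ are analytic and nonzero near $(\vartheta,g)=(0,0)$. So is $Q=c^2/\mathcal D^{\rm tag}(0)$, and

$$\partial_\vartheta\ln Q(0,0)=-\frac{N-1}{3(N+3)}<0 .$$

Thus $Q$ decreases strictly in $\vartheta$ on a fixed neighborhood of the origin. Every $T^+>1$ has $0<\vartheta^+<g$. For small $g$, the intermediate value theorem supplies an equidistant $\vartheta^-<0$ in that neighborhood. Then

$$\lim_{t\to\infty}\frac{\mathcal D^{\rm tag}_{T^+}(t)}{\mathcal D^{\rm tag}_{T^-}(t)}=\frac{Q(\vartheta^+,g)}{Q(\vartheta^-,g)}<1 .\qquad∎$$
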